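\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lseq}{\mathcal{L}^{\mathrm{seq}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\app}{{}^{\frown}}
\newcommand{\ent}[1]{\langle #1\rangle}
\newcommand{\sR}{{}^{*}\mathbb{R}}
\newcommand{\sN}{{}^{*}\mathbb{N}}
\newcommand{\sI}{{}^{*}[0,1]}
\newcommand{\bi}{\bar{\imath}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sat}{Sat}

\title[Exact completeness]{An exact completeness theorem for\\ continuous first-order logic}
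\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The completeness theorem of Ben Yaacov and Pedersen for continuous first-order logic is approximate: if $\Gamma\vDash\varphi$, it supplies a proof of $\varphi\dm2^{-n}$ for each $n$, but in general no proof of $\varphi$. We remove the error term. We admit all continuous connectives, take propositional consequence as a rule, and allow proofs to mention finite sequences of elements. Finitely many axiom schemata then give finite proofs of exactly those sentences which follow from a finite part of $\Gamma$, for the usual semantics of real-valued, complete metric structures.

By known results, neither the restriction to a finite part of $\Gamma$ nor some loss of effectiveness can be avoided. We show that the sequences cannot be replaced by any set of valid schemata with a bounded number of variables. We also show that a single new connective suffices for entailments in the original language without a metric, that such entailments have approximate proofs whose length does not depend on $n$, and that every theory in a finite signature has one axiom, in auxiliary symbols, which proves exactly its consequences.
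\end{abstract}
\maketitle

\section{Introduction}

Continuous first-order logic \cite{BU,BBHU} is the logic in which the model theory of metric structures is carried out. Its formulae take values in $[0,1]$, with $0$ standing for truth. Ben Yaacov and Pedersen \cite{BP} gave it a Hilbert-style calculus and proved that every consistent set of formulae has a model. For entailment, their theorem says that $\Gamma\vDash\varphi$ if and only if $\varphi\dm2^{-n}$ is provable from $\Gamma$ for every $n<\omega$. A consequence of $\Gamma$ thus comes with infinitely many proofs, none of which need establish it.

There are two known reasons for the error term. The first is that $\{P\dm2^{-n}:n<\omega\}$ entails $P$ although no finite subset does. In propositional logic this is the only reason, and entailments from finite sets are provable exactly \cite[Fact 4.5]{BP}. The second appears with quantifiers. The valid sentences of \L ukasiewicz predicate logic are not recursively enumerable, by a theorem of Scarpellini \cite{Sca}; Ragaz \cite{Rag} showed that they form a $\Pi_2$-complete set.

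Earlier work meets this second difficulty in several ways. One may keep the approximation, as do the hypersequent calculi of Baaz and Metcalfe \cite{BM} and Wei \cite{Wei} and the effective completeness theorem of Camrud \cite{Cam}. One may add a rule with infinitely many premises, following Hay \cite{Hay}; see \cite{CDS} for a recent extension. One may enlarge the semantics to arbitrary MV-chains \cite{BC,Haj,HC}. Finally, Badia, Fagin and Noguera \cite{BFN}, building on \cite{FRG}, obtain exact completeness from finite sets of premises in a system of a different kind. There the lines of a proof carry arbitrary sets of interpretations over a domain, and one of the rules evaluates the quantifiers over that domain.

We start from the observation that model theorists usually admit \emph{every} continuous function as a connective \cite{BBHU}, whereas \cite{BP} uses three. Suppose we admit them all and take propositional reasoning for granted, as is often done in classical logic. Scarpellini's argument then no longer applies, and it makes sense to ask whether finitely many schemata for the quantifiers can do the rest.

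The answer is yes, provided that proofs may speak of finite sequences. We add a sort for them, with seven axioms and an equality schema. The new symbols occur only inside proofs, and there is no induction axiom. Our main result, Theorem \ref{thm:main}, is that for every continuous signature, with or without a metric,
\[
\Gamma\vdash\varphi\quad\text{if and only if}\quad\Gamma_0\vDash\varphi\ \text{ for some finite }\Gamma_0\subseteq\Gamma .
\]
No sound calculus with finite proofs can prove more. Our calculus is stronger than that of \cite{BP}, and by Scarpellini's theorem it cannot be effective. Its non-effective part, however, is purely propositional: it consists in knowing, for continuous functions on a finite-dimensional cube, whether one vanishes wherever the others do.

Without the sequences the answer is no. Theorem \ref{thm:monk} shows that no set of valid schemata with a bounded number of variables is exactly complete, even with all connectives and all propositional consequences at hand. The unprovable sentences are explicit forms of Ramsey's theorem. The main theorem also has consequences for the original three connectives (Corollaries \ref{cor:length} and \ref{cor:one}) and for infinite theories (Corollary \ref{cor:theories}).

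The proof runs as follows. An unprovable sentence has a positive value $\delta$ in a structure with hyperreal truth values in which all suprema are attained. This step adapts the witnessed models of H\'ajek and Cintula \cite{HC}. If the entailment is valid, then for each real $\epsilon>0$ some finite configuration of elements rules out values of at least $\epsilon$; this is a form of the approximate Herbrand theorem of \cite{BM}. The main point is that the configuration corresponding to $\delta$, which is only hyperfinite, can be assembled inside the structure. One connective can describe the configurations for all $\epsilon$ at once, each at its own scale, and attainment of suprema provides the induction. Completeness relative to an oracle is an idea of Cook \cite{Cook}, and the use of auxiliary coding to obtain finite axiomatizations goes back to Kleene \cite{Kle}; see also \cite{CV,TG}. The negative result adapts Monk's use of Ramsey's theorem in algebraic logic \cite{Monk}.

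\section{Language and Semantics}

Signatures and structures are those of \cite{BP}. If a signature $\cL$ has no metric, an $\cL$-\emph{structure} is a non-empty set with functions and $[0,1]$-valued relations. If $\cL$ has a metric $d$, then each argument place $i$ of each symbol $F$ carries a function $\delta_{F,i}:(0,1]\to(0,1]$. A \emph{pre-structure} interprets $d$ as a pseudo-metric, in such a way that moving the $i$th argument of $F$ by less than $\delta_{F,i}(\epsilon)$ moves its value by at most $\epsilon$. A \emph{structure} is then a pre-structure in which $d$ is a complete metric.

\begin{defn}
A \emph{connective} is a continuous map $[0,1]^p\to[0,1]$, where $p\geq0$. \emph{Formulae} are built from atomic formulae by connectives and the quantifier $\sup$. A formula is \emph{basic} if its only connectives are $a\dm b=\max(a-b,0)$, $\neg a=1-a$, $\frac12a$ and the constant $1$.
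\end{defn}

The basic formulae are those of \cite{BP}, where $1$ is an abbreviation. The dyadic constants, $\wedge$ (minimum), $\vee$ (maximum), $|a-b|$, truncated addition and $\inf$ are basic abbreviations. Note that $\varphi\wedge\psi$ has value $0$ when \emph{one} of $\varphi,\psi$ does.

We write $\Gamma\vDash\varphi$ if $\varphi$ has value $0$ in every $\cL$-structure in which all members of $\Gamma$ have value $0$. Sets of premises always consist of sentences. This loses nothing, since free variables in the entailments of \cite{BP} behave as constants.

\begin{defn}
A formula is \emph{prime} if it is atomic or begins with $\sup$. A \emph{truth assignment} is any map from prime formulae to $[0,1]$, extended to all formulae through the connectives. We call $\varphi$ a \emph{propositional consequence} of $\varphi_1,\dots,\varphi_p$ if every truth assignment which vanishes on all the $\varphi_i$ vanishes on $\varphi$.
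\end{defn}

\begin{defn}\label{def:seq}
The signature $\Lseq$ adds to $\cL$ a second sort, of \emph{sequences}, with variables $s,t,\dots$, and five symbols. An $\cL$-structure $\fM$ expands to $\fM^{\mathrm{seq}}$ by letting the new sort consist of the finite sequences from $M$, with the following interpretations, where $\lh$ denotes length.
\begin{itemize}
\item[(i)] $\nil$ is the empty sequence, and $s\app x$ is $s$ followed by $x$.
\item[(ii)] $\|s\|$ is the truth value $2^{-\lh(s)}$.
\item[(iii)] $s\ent t$ is the entry of $s$ in position $\lh(t)$, counting from $0$. It is a fixed element of $M$ if $\lh(t)\geq\lh(s)$.
\item[(iv)] $e(x,y)$ is $0$ if $x=y$, and $1$ otherwise.
\end{itemize}
No continuity is required of the new symbols.
\end{defn}

\section{Axioms: Quantifiers and the Metric}

Deductions consist of $\Lseq$-formulae. Let $\xi$ be a variable of either sort. There is one quantifier schema,
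\begin{itemize}
\item[(Q)] $\psi[\tau/\xi]\dm\sup_\xi\psi$, where $\tau$ is a term and the substitution is correct,
\end{itemize}
and there are two rules:
\begin{itemize}
\item[(P)] from $\varphi_1,\dots,\varphi_p$, where $p\geq0$, infer any propositional consequence;
\item[(G)] from $\psi\dm\chi$ infer $(\sup_\xi\psi)\dm\chi$, if $\xi$ is not free in $\chi$.
\end{itemize}

If $\cL$ has a metric, define the $1$-Lipschitz connectives
\[
u_{F,i}(a,b)=\sup_{0<\epsilon\leq1}\min\bigl(\delta_{F,i}(\epsilon)\dm a,\ b\dm\epsilon\bigr).
\]
The \emph{metric axioms} are the following, where $f$ and $P$ range over the function and relation symbols of $\cL$, and $z,w$ stand in the $i$th place.
\begin{itemize}
\item[(M1)] $d(x,x)$, \quad $d(x,y)\dm d(y,x)$, \quad $(d(x,z)\dm d(x,y))\dm d(y,z)$
\item[(M2)] $u_{f,i}\bigl(d(z,w),\ d(f(\bar x,z,\bar y),f(\bar x,w,\bar y))\bigr)$
\item[(M3)] $u_{P,i}\bigl(d(z,w),\ P(\bar x,z,\bar y)\dm P(\bar x,w,\bar y)\bigr)$
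\end{itemize}
They hold precisely in the pre-structures.

\begin{rem}
These axioms and rules contain the calculus of \cite{BP}. Modus ponens and (A1)--(A6) are instances of (P). Applying (G) with $\chi=0$ shows that $\sup_\xi\psi$ is deducible from $\psi$. Axiom (A8) is (Q), axioms (A7) and (A9) follow by (Q), (P) and (G), and (A10)--(A14) follow from the metric axioms by (P).
\end{rem}

\section{Axioms: Sequences}

The remaining axioms describe the symbols of Definition \ref{def:seq}.
\begin{itemize}
\item[(E1)] $e(x,x)$
\item[(E2)] $\bigl|\theta[x/z]-\theta[y/z]\bigr|\dm e(x,y)$, where the substitutions are correct
\item[(S1)] $\neg\|\nil\|$
\item[(S2)] $\bigl|\,\|s\app x\|-\frac12\|s\|\,\bigr|$
\item[(S3)] $\neg\|s\|\wedge\inf_t\bigl|\,\|s\|-\frac12\|t\|\,\bigr|$
\item[(S4)] $e\bigl((s\app x)\ent s,\ x\bigr)$
\item[(S5)] $(\|t\|\dm\|s\|)\wedge e\bigl((s\app x)\ent t,\ s\ent t\bigr)$
\item[(S6)] $\bigl(\frac12\|t\|\dm\bigl|\,\|t\|-\|t'\|\,\bigr|\bigr)\wedge e\bigl(s\ent t,\ s\ent{t'}\bigr)$
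\end{itemize}
Axioms (S1)--(S3) say that lengths start at $0$ and have successors and, when positive, predecessors. Axioms (S4) and (S5) say that appending $x$ puts it in the last position and preserves the earlier entries. Axiom (S6) says that $s\ent t$ depends only on the length of $t$.

We write $\Gamma\vdash\varphi$ if $\varphi$ ends a finite list of formulae, each of which is an axiom, belongs to $\Gamma$, or follows from earlier ones by (P) or (G).

\begin{prop}[Soundness]\label{prop:sound}
Let $\Gamma\cup\{\varphi\}$ consist of $\cL$-sentences. If $\Gamma\vdash\varphi$, then $\Gamma_0\vDash\varphi$ for some finite $\Gamma_0\subseteq\Gamma$.
\end{prop}

\begin{proof}
Let $\Gamma_0$ be the set of premises used, and let $\fM$ be a model of $\Gamma_0$. Each axiom has value $0$ under all assignments in $\fM^{\mathrm{seq}}$, and the rules preserve this property.
\end{proof}

\section{Results Used Without Proof}

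Besides the Tietze extension theorem, Ramsey's theorem and the transfer principle for ultrapowers, we use three facts. The last is needed only for Corollary \ref{cor:one}.

\begin{fact}[\cite{BU}]\label{fact:dense}
Every connective is a uniform limit of functions composed of the basic connectives. Hence every formula is a limit of basic formulae, uniformly over all pre-structures and assignments.
\end{fact}

\begin{fact}[{\cite[Theorem 6.9]{BP}}]\label{fact:completion}
If $\cL$ has a metric, then for every $\cL$-pre-structure there is an $\cL$-structure in which each sentence has the same value.
\end{fact}

This is stated in \cite{BP} for basic formulae, and extends to the others by Fact \ref{fact:dense}.

\begin{fact}[Kolmogorov \cite{Kol}]\label{fact:kol}
Every continuous real function on $[0,1]^p$ has the form $\sum_{q=0}^{2p}g_q\bigl(\sum_{i=1}^ph_{q,i}(a_i)\bigr)$, with continuous real functions $g_q,h_{q,i}$ of one variable.
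\end{fact}

\section{The Main Tools}\label{sec:tools}

\subsection*{The Deduction Theorem and Hyperreal Models}

A \emph{gauge} is an increasing homeomorphism $\alpha$ of $[0,\infty)$ with $\alpha(r)\geq r$ for all $r$. We write $\varphi\dm\alpha(\gamma)$ for the connective $\max(a-\alpha(b),0)$ applied to $\varphi$ and $\gamma$.

\begin{lem}[Deduction Theorem]\label{lem:ded}
If $\gamma$ is a sentence and $\Gamma\cup\{\gamma\}\vdash\varphi$, then $\Gamma\vdash\varphi\dm\alpha(\gamma)$ for some gauge $\alpha$.
\end{lem}

\begin{proof}
We use induction on the deduction. For axioms, members of $\Gamma$ and $\gamma$ itself, the identity will do.

Suppose $\varphi$ follows by (P) from $\varphi_1,\dots,\varphi_p$, which have gauges $\alpha_i$. The truth assignments $v$ with $v(\varphi_i)\leq\alpha_i(v(\gamma))$ for all $i$ form a compact set. On it, $v(\gamma)=0$ implies $v(\varphi)=0$. Let $g(r)$ be the maximum of $v(\varphi)$ over those of its members with $v(\gamma)\leq r$, or $0$ if there are none. Then $g$ is non-decreasing, and $g(r)\to0=g(0)$ as $r\to0$ by compactness. So $\alpha(r)=r+\int_1^2g(ra)\,da$ is a gauge with $\alpha\geq g$, and (P) yields $\varphi\dm\alpha(\gamma)$.

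For (G), suppose $\Gamma\vdash(\psi\dm\chi)\dm\alpha(\gamma)$. Rule (P) gives $\psi\dm\chi'$, where $\chi'=\min(1,\chi+\alpha(\gamma))$. Rule (G) gives $(\sup_\xi\psi)\dm\chi'$, and (P) gives $((\sup_\xi\psi)\dm\chi)\dm\alpha(\gamma)$.
\end{proof}

\begin{defn}
Let $\sR$ be an ultrapower of $\mathbb R$. A \emph{hyperreal structure} has a non-empty domain for each sort, functions, and relations with values in $\sI$. Connectives are interpreted by their extensions to $\sI$. We require that for each formula $\sup_\xi\psi$ and each assignment, the values of $\psi$ as $\xi$ varies have a greatest element, and this is the value of $\sup_\xi\psi$. The structure need not be internal.
\end{defn}

Schema (Q) holds in every hyperreal structure. Both rules preserve the property of having value $0$ under all assignments; for (P) this is transfer.

\begin{prop}\label{prop:model}
If $\varphi$ is a sentence and $\Gamma\nvdash\varphi$, then there is a hyperreal structure in which $\Gamma$ and all axioms have value $0$ under all assignments, and $\varphi$ has a positive value.
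\end{prop}

\begin{proof}
Add constants in $\omega$ stages, so that each sentence $\sigma=\sup_\xi\psi$ of the enlarged language has its own constant $c_\sigma$ of the sort of $\xi$, introduced later than all constants in $\sigma$. Let $H$ be the set of all sentences $\sigma\dm\psi[c_\sigma/\xi]$. A constant absent from the premises can be replaced by a new variable throughout a deduction. So $\Gamma\nvdash\varphi$ still holds in the enlarged language.

We claim that $\Gamma\cup H\nvdash\varphi$. Otherwise take a minimal finite $H_0\subseteq H$ with $\Gamma\cup H_0\vdash\varphi$. Let $\sigma\dm\psi[c/\xi]$ be a member of $H_0$ whose constant $c=c_\sigma$ has the latest stage, and let $\Gamma'$ consist of $\Gamma$ and the other members. Then $\Gamma'\nvdash\varphi$, and $c$ does not occur in $\Gamma'$, $\sigma$ or $\varphi$. By Lemma \ref{lem:ded}, $\Gamma'\vdash\varphi\dm\alpha(\sigma\dm\psi[c/\xi])$ for a gauge $\alpha$. Put $\beta=\alpha^{-1}(\varphi)$ and $\chi=\sigma\dm\beta$. Using the axiom $\psi[c/\xi]\dm\sigma$ and (P), we get
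\[
\Gamma'\vdash\beta\dm\sigma\qquad\text{and}\qquad\Gamma'\vdash\psi[c/\xi]\dm\chi .
\]
In the second deduction replace $c$ by a new variable $\zeta$. Rule (G) gives $(\sup_\zeta\psi[\zeta/\xi])\dm\chi$, so (Q) and (P) give $\psi\dm\chi$, and (G) gives $\sigma\dm\chi$. The inequalities $\beta\leq\sigma\leq\sigma\dm\beta$ force $\beta=0$. Hence $\Gamma'\vdash\varphi$ by (P), a contradiction.

Let $\Delta$ be the set of sentences deducible from $\Gamma\cup H$. By (P), for each finite $X\subseteq\Delta$ some truth assignment $v_X$ vanishes on $X$ and is positive on $\varphi$. Take an ultrafilter on the set of these $X$ which contains $\{X:\theta\in X\}$ for each $\theta\in\Delta$. The ultraproduct $v$ of the $v_X$ maps sentences to $\sI$, commutes with connectives, vanishes on $\Delta$, and is positive on $\varphi$.

Take the closed terms as domains, and interpret relations by $v$. For a sentence $\sigma=\sup_\xi\psi$ and a closed term $\tau$, schema (Q) gives $v(\psi[\tau/\xi])\leq v(\sigma)$, with equality for $\tau=c_\sigma$. By induction on the number of connectives and quantifiers, all suprema are attained and each sentence $\theta$ has value $v(\theta)$. The universal closure of each axiom lies in $\Delta$, so this structure is as required.
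\end{proof}

\subsection*{Admissible Functions and Lengths}

For the rest of this section, fix a hyperreal structure $\fA$ satisfying the axioms and a sentence $\varphi$ whose value $\delta$ in $\fA$ is positive. Fix $n\in\sN$ with $n\geq1$ and
\[
2^{-n}\leq\delta\leq2^{-n+1}.
\]
Call a number, set or function \emph{tame} if it is the $n$th term of the extension of a standard sequence. Standard objects are tame. So is anything obtained from tame objects by a standard operation, including the choice of a witness. Words such as ``integer'', ``continuous'' and ``closed'' have their transferred meaning when applied to internal objects.

\begin{defn}
A function of finitely many variables over $\fA$ is \emph{definable} if it is the value of a formula, possibly with parameters. It is \emph{admissible} if it has the form $Af-B$, where $f$ is definable and $A>0$ and $B$ are tame hyperreals.
\end{defn}

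Definable functions are admissible. If $g$ is admissible, then its maximum and minimum over any one variable exist and are admissible. The next lemma is the place where arbitrary connectives are used.

\begin{lem}\label{lem:adm}
Let $G$ be a tame continuous function on a tame closed set $X\subseteq\sR^p$. If $g_1,\dots,g_p$ are admissible and $(g_1,\dots,g_p)$ takes its values in $X$, then $G(g_1,\dots,g_p)$ is admissible.
\end{lem}

\begin{proof}
Write $g_i=A_if_i-B_i$. Extend $G$ by Tietze's theorem and compose with these affine maps. This gives $G(\bar g)=G_n(\bar f)$, where $(G_j)$ is a standard sequence of continuous real functions on $[0,1]^p$. Choose reals $C_j>\max|G_j|$. The intervals $[2^{-j},2^{-j+1}]$, for standard $j\geq1$ of the same parity as $n$, are pairwise disjoint. For $r$ in such an interval put
\[
u(r,\bar a)=2^{-j}\,\frac{G_j(\bar a)+C_j}{2C_j},
\]
and put $u(0,\bar a)=0$. This function is continuous on a closed subset of $[0,1]^{p+1}$, so it extends to a connective. By transfer,
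\[
G(\bar g)=2^{n+1}C_n\,u(\varphi,\bar f)-C_n.\qedhere
\]
\end{proof}

Call $j\in\sN$ a \emph{length} if $\|t\|=2^{-j}$ for some sequence $t$ of $\fA$. For a tame positive integer $K$ put
\[
\lh_K(t)=\min(K,-\log_2\|t\|),
\]
with value $K$ when $\|t\|=0$. This function is admissible by Lemma \ref{lem:adm}. The lengths need not form an initial segment of $\sN$, but the following closure properties will be enough.

\begin{lem}\label{lem:len}
Let $K$ be a tame positive integer.
\begin{itemize}
\item[(i)] $\lh_K(t)$ is an integer for every $t$.
\item[(ii)] If $r$ is a value of an admissible function and $0\leq r\leq K$, then there is a length $j$ with $|j-r|\leq\frac12$.
\item[(iii)] If $G:\{0,\dots,K\}^p\to\sN$ is tame and $i_1,\dots,i_p\leq K$ are lengths, then $G(i_1,\dots,i_p)$ is a length. In particular, $K$ and all values of $\lh_K$ are lengths.
\end{itemize}
\end{lem}

\begin{proof}
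Since infima are attained, (S3) gives for each $t$ with $\|t\|<1$ some $t^-$ with $\|t^-\|=2\|t\|$.

(i) Let $W(t)$ be the product of $K-\lh_K(t)$ and the distance from $\lh_K(t)$ to the nearest integer. This function is admissible, so it has a maximum. If $W(t)>0$, then $0<\lh_K(t)<K$, and so $W(t^-)>W(t)$. Hence the maximum is $0$, which proves (i).

(ii) Choose $t$ minimizing $|\lh_{3K}(t)-r|$, and put $j=\lh_{3K}(t)$. Comparison with $\nil$ gives $j\leq2K$, so by (i), $t$ has length $j$. If $j<r-\frac12$, then $t\app x$ gives a smaller value by (S2). If $j>r+\frac12$, then $t^-$ does.

(iii) By (i) and Lemma \ref{lem:adm}, $G(\lh_K(t_1),\dots,\lh_K(t_p))$ is admissible, and it has a tame bound. By (ii), the integer $G(\bi)$ is within $\frac12$ of a length, and so equals it.
\end{proof}

Write $a\approx b$ for $e(a,b)=0$. By (E1) and (E2), this is a congruence respected by all definable functions. Applying (E2) to $\theta=\min(1,2e(x,z))$ gives $\min(1,2e(x,y))\leq e(x,y)$, so $e$ takes only the values $0$ and $1$. For a length $i$, let $s\ent i$ denote $s\ent t$, where $t$ has length $i$. By (S6) this is well defined up to $\approx$.

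\subsection*{Induction and Coding}

\begin{lem}[Induction Lemma]\label{lem:ind}
Let $B,K$ be tame positive integers. Let $\ell,g$ be admissible functions of one sequence variable, with $0\leq\ell\leq B$, $g\geq0$ and $g(\nil)=0$. Suppose that whenever $\ell(s)<B$ there is $s'$ with $\ell(s')>\ell(s)$ and $g(s')\leq g(s)$. Then there is $s$ with $\ell(s)=B$ and $g(s)\leq1/K$.
\end{lem}

\begin{proof}
Choose $s$ maximizing $\ell-BKg$. The hypothesis forces $\ell(s)=B$. The maximum is at least $\ell(\nil)\geq0$, so $g(s)\leq1/K$.
\end{proof}

Given tame positive integers $J$ and $K$, fix a tame enumeration $r^0,\dots,r^C$ of all internal lists of at most $J$ numbers from $\{0,1/K,\dots,1\}$, where $r^0$ is the empty list. The terms of $r^c$ are written $r^c_0,r^c_1,\dots$.

\begin{lem}[Coding Lemma]\label{lem:code}
Let $h(t)$ be an admissible function with values in $\sI$. Suppose that for each length $i<J$ it has a constant value $h_i$ on the sequences of length $i$. Then there is a length $c\leq C$ such that $r^c$ has $J$ terms and $|h_i-r^c_i|\leq2/K$ for all lengths $i<J$.
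\end{lem}

\begin{proof}
For a sequence $s$ put $c=\lh_C(s)$, and let $\ell(s)$ be the number of terms of $r^c$. Let $g(s)$ be the maximum of $|h_i-r^c_i|\dm1/K$ over the lengths $i<\ell(s)$, or $0$ if there are none. This is the maximum over $t$ of a tame continuous function of $\lh_C(s)$, $\lh_J(t)$ and $h(t)$. Thus $g$ is well defined, and both $\ell$ and $g$ are admissible.

Suppose $i=\ell(s)<J$. By Lemma \ref{lem:len}, $i$ is a length, and there is a length $q\leq K$ with $|q-Kh_i|\leq\frac12$. The index of the list obtained by appending $q/K$ to $r^c$ is a tame function of $c$ and $q$. It is therefore the length of some $s'$. We have $\ell(s')=i+1$ and $g(s')=g(s)$. Lemma \ref{lem:ind} with $B=J$ completes the proof.
\end{proof}

\section{Exact Completeness Theorem}

We first express an entailment through finite obstructions. This step takes place entirely in the standard universe.

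Let $\gamma$ and $\varphi$ be sentences in a finite signature $\cL_0$ without a metric. Choose $k\geq1$ at least as large as the arity of each relation symbol, and such that all variables of $\gamma$ and $\varphi$ are among $x_1,\dots,x_k$. Let $\Phi$ consist of the subformulae of $\gamma$ and $\varphi$, together with $P(x_1,\dots,x_r)$ for each $r$-ary relation symbol $P$. We regard all members of $\Phi$ as functions of $k$-tuples.

Let $\mathcal F$ consist of the function symbols of $\cL_0$ and a new $k$-ary symbol $w_\psi$ for each $\psi\in\Phi$ beginning with $\sup$. Enumerate the pairs $(F,\bi)$, where $F\in\mathcal F$ and $\bi$ is a tuple of natural numbers of the arity of $F$. Assign to these pairs distinct natural numbers $F^\circ(\bi)$, each greater than every entry of its $\bi$. Each term $\tau$ in $x_1,\dots,x_k$ then has a value $\tau^\circ(\bi)$ at $\bi\in\omega^k$, which is at least the value of any subterm.

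\begin{defn}\label{def:err}
A \emph{diagram} is a map $D:\Phi\times\omega^k\to[0,1]$. For $j\geq1$, the $j$-\emph{errors} are the following functions of $D$. Here $\bi\in\omega^k$ and $i'\in\omega$, all formulae range over $\Phi$, and $\bi[l:=i']$ is $\bi$ with its $l$th entry changed to $i'$.
\begin{itemize}
\item[(a)] $\bigl|D(P(\tau_1,\dots,\tau_r),\bi)-D\bigl(P(x_1,\dots,x_r),(\tau_1^\circ(\bi),\dots,\tau_r^\circ(\bi),0,\dots,0)\bigr)\bigr|$.
\item[(b)] $\bigl|D(u(\theta_1,\dots,\theta_p),\bi)-u(D(\theta_1,\bi),\dots,D(\theta_p,\bi))\bigr|$.
\item[(c)] $D(\chi,\bi[l:=i'])\dm D(\psi,\bi)$, where $\psi=\sup_{x_l}\chi$.
\item[(d)] $D(\psi,\bi)\dm D(\chi,\bi[l:=w_\psi^\circ(\bi)])$, where $\psi=\sup_{x_l}\chi$.
\item[(e)] $D(\gamma,\bar0)$ and $2^{-j}\dm D(\varphi,\bar0)$.
\end{itemize}
\end{defn}

We write $m^k$ for the set $\{0,\dots,m-1\}^k$.

\begin{lem}\label{lem:obs}
Suppose $\gamma\vDash\varphi$. For each $j\geq1$ there are integers $m,K\geq2$ and a finite set $E$ of $j$-errors, mentioning only entries in $\Phi\times m^k$, with the following property. For every $D':\Phi\times m^k\to[0,1]$ there is $\kappa\in E$ such that $\kappa(D)>1/K$ whenever $D$ is within $2/K$ of $D'$ on the entries which $\kappa$ mentions.
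\end{lem}

\begin{proof}
Suppose all $j$-errors vanish at a diagram $D$. Make $\omega$ into an $\cL_0$-structure by interpreting $f$ as $f^\circ$ and setting
\[
P(i_1,\dots,i_r)=D\bigl(P(x_1,\dots,x_r),(i_1,\dots,i_r,0,\dots,0)\bigr).
\]
By (a)--(d) and induction, each $\theta\in\Phi$ has value $D(\theta,\bi)$ at $\bi$. Then (e) contradicts $\gamma\vDash\varphi$.

The errors are continuous on the compact space of diagrams. Hence some finite set $E$ of them has no common zero, and its pointwise maximum is at least some $\eta>0$. Choose $m$ above all indices mentioned in $E$. Choose $K>2/\eta$ so large that moving the entries by at most $2/K$ changes each member of $E$ by less than $\eta/2$. Given $D'$, take $\kappa\in E$ with $\kappa(D')\geq\eta$.
\end{proof}

\begin{thm}[Exact Completeness]\label{thm:main}
Let $\cL$ be a continuous signature, with or without a metric, and let $\Gamma\cup\{\varphi\}$ be a set of $\cL$-sentences. Then $\Gamma\vdash\varphi$ if and only if $\Gamma_0\vDash\varphi$ for some finite $\Gamma_0\subseteq\Gamma$. In particular, $\vdash$ and $\vDash$ agree for finite sets of premises.
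\end{thm}

\begin{proof}
By Proposition \ref{prop:sound}, it suffices to reach a contradiction from the assumptions that $\Gamma$ is finite, $\Gamma\vDash\varphi$ and $\Gamma\nvdash\varphi$.

Let $\cL_0$ consist of the symbols in $\Gamma$ and $\varphi$, together with the metric if there is one. Let $\gamma$ be the maximum of $0$, the members of $\Gamma$, and the universal closures of the finitely many metric axioms for $\cL_0$. Then $\gamma\vDash\varphi$ holds even when $\cL_0$ is regarded as a signature without a metric. Indeed, a model of $\gamma$ becomes an $\cL$-pre-structure when the other symbols are interpreted by constant functions, and Fact \ref{fact:completion} applies if $\cL$ has a metric.

Take $\fA$ from Proposition \ref{prop:model}. In $\fA$, the sentence $\gamma$ has value $0$ and $\varphi$ has a value $\delta>0$. Choose $n$ as in \S\ref{sec:tools}. The transfer of Lemma \ref{lem:obs} at $j=n$ gives tame $m$, $K$ and $E$.

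\smallskip
\emph{Step 1: a sequence of witnesses.} For $F\in\mathcal F$ define
\[
\epsilon_F(\bar a,b)=\begin{cases}
e(F(\bar a),b)&\text{if }F\in\cL_0,\\
\psi(\bar a)\dm\chi(\bar a[l:=b])&\text{if }F=w_\psi\text{ and }\psi=\sup_{x_l}\chi.
\end{cases}
\]
These functions are definable, and for each $\bar a$ there is $b$ with $\epsilon_F(\bar a,b)=0$. For a sequence $s$, let $g(s)$ be the maximum of
\[
\epsilon_F\bigl(s\ent{i_1},\dots,s\ent{i_r},s\ent{F^\circ(\bi)}\bigr)
\]
over $F\in\mathcal F$ and lengths $i_1,\dots,i_r$ with $F^\circ(\bi)<\lh_m(s)$, or $0$ if there are none. Here $F^\circ(\bi)$ is a length by Lemma \ref{lem:len}(iii). To see that $g$ is well defined and admissible, multiply $\epsilon_F(s\ent{t_1},\dots,s\ent{t_r},s\ent t)$ by the tame indicator of the condition
\[
F^\circ(\lh_m(t_1),\dots,\lh_m(t_r))=\lh_m(t)<\lh_m(s),
\]
and maximize over $t_1,\dots,t_r,t$ and the finitely many $F$.

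Suppose $j=\lh_m(s)<m$, so that $s$ has length $j$. At most one pair $(F,\bi)$ has $F^\circ(\bi)=j$. If there is one, the entries of $\bi$ are tame functions of $j$, hence lengths, and they are less than $j$. In that case choose $b$ with $\epsilon_F(s\ent{i_1},\dots,s\ent{i_r},b)=0$; otherwise choose any $b$. Put $s'=s\app b$. Then $s'$ has length $j+1$. By (S4)--(S6), $s'\ent j\approx b$ and $s'\ent i\approx s\ent i$ for all lengths $i<j$. Hence $g(s')=g(s)$.

By Lemma \ref{lem:ind} we may fix $s$ with $\lh_m(s)=m$ and $g(s)\leq1/K$. For $\theta\in\Phi$ and lengths $i_1,\dots,i_k<m$, put
\[
D(\theta,\bi)=\theta^{\fA}\bigl(s\ent{i_1},\dots,s\ent{i_k}\bigr).
\]

\emph{Step 2: the errors of $D$ are small.} Let $\kappa$ be an $n$-error all of whose mentioned entries have indices which are lengths below $m$. We claim that $\kappa(D)\leq1/K$. Errors of kinds (b) and (c) vanish by the semantics of $\fA$. Those of kind (e) vanish because $\gamma$ has value $0$ and $\delta\geq2^{-n}$. Those of kind (d) are at most $g(s)$.

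For kind (a), recall that $e$ is two-valued and $g(s)<1$. Hence $f(s\ent{i_1},\dots,s\ent{i_r})\approx s\ent{f^\circ(\bi)}$ whenever $\bi$ consists of lengths and $f^\circ(\bi)<m$. Now let $\bi\in m^k$ consist of lengths, and let $\tau$ be an $\cL_0$-term with $\tau^\circ(\bi)<m$. The values of its subterms at $\bi$ are lengths below $m$, by Lemma \ref{lem:len}(iii). So induction on $\tau$ gives
\[
\tau^{\fA}\bigl(s\ent{i_1},\dots,s\ent{i_k}\bigr)\approx s\ent{\tau^\circ(\bi)}.
\]
Thus errors of kind (a) vanish too.

\smallskip
\emph{Step 3: an internal approximation.} Fix a tame enumeration of $\Phi\times m^k$ by the integers below $J=|\Phi|\cdot m^k$. By Lemma \ref{lem:len}(iii), the number of an entry $(\theta,\bi)$ is a length if and only if $\bi$ consists of lengths. Let $h(t)$ be the value of $D$ at the entry numbered $\lh_J(t)$, or $0$ if $\lh_J(t)=J$. This function is admissible. Indeed, it is the maximum over $\theta\in\Phi$ and $t_1,\dots,t_k$ of $\theta^{\fA}(s\ent{t_1},\dots,s\ent{t_k})$, multiplied by the tame indicator that $(\theta,\lh_m(t_1),\dots,\lh_m(t_k))$ is the entry numbered $\lh_J(t)$.

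Lemma \ref{lem:code} gives a length $c$ such that $r^c$, read as an internal map $D':\Phi\times m^k\to\sI$, is within $2/K$ of $D$ wherever $D$ is defined. By the transfer of Lemma \ref{lem:obs}, choose an error $\kappa\in E$ for $D'$, and make this choice by a tame function of $c$. The error $\kappa$ mentions a standard finite number of entries. Their indices are tame functions of $c$, so they are lengths below $m$. Therefore $D$ is defined and within $2/K$ of $D'$ on these entries, and $\kappa(D)>1/K$. This contradicts Step 2.
\end{proof}

By compactness, if $\Gamma\vDash\varphi$ then each $\varphi\dm2^{-n}$ follows from a finite part of $\Gamma$. So the theorem includes approximated strong completeness for our calculus. It also sharpens the Pavelka-style completeness theorem \cite[Corollary 9.8]{BP}, in which the largest possible value of a sentence is only an infimum of provable bounds.

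\begin{cor}
Let $\Gamma$ be finite and satisfiable, and let $r$ be the supremum of the values of $\varphi$ in models of $\Gamma$. Then $\Gamma\vdash\varphi\dm r$.
\end{cor}

\begin{proof}
The constant $r$ is a connective, and $\Gamma\vDash\varphi\dm r$.
\end{proof}

The next two corollaries return to basic formulae. For these, rule (P) is decidable, since it is a statement of linear real arithmetic. It is also derivable in the calculus of \cite{BP} by \cite[Fact 4.5]{BP}, although below we count it as a single step.

\begin{cor}[Approximations of Bounded Length]\label{cor:length}
Suppose $\cL$ has no metric, $\Gamma\cup\{\varphi\}$ is a finite set of basic sentences, and $\Gamma\vDash\varphi$. Then there is $b<\omega$ such that, for every $n<\omega$, the sentence $\varphi\dm2^{-n}$ has a deduction from $\Gamma$ consisting of at most $b$ basic formulae.
\end{cor}

\begin{proof}
Let $\varphi_1,\dots,\varphi_p$ be a deduction of $\varphi$. Given $n$, choose positive dyadic numbers $2^{-n}=\epsilon_p\geq\dots\geq\epsilon_1$, in that order, so that the following holds whenever $\varphi_i$ is obtained by (P). Every truth assignment which gives each premise $\varphi_j$ of this inference a value at most $2\epsilon_j$ gives $\varphi_i$ a value at most $\epsilon_i/2$. Such a choice is possible by compactness.

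Replace every non-basic connective in the deduction by a basic approximation, and denote this translation by $\theta\mapsto\theta'$. It fixes $\Gamma$ and $\varphi$, takes axioms to axioms, and preserves instances of (G). A truth assignment $w$ induces another one by $v(\pi)=w(\pi')$ for prime $\pi$. If the approximations are close enough, then $|v(\varphi_i)-w(\varphi_i')|\leq\epsilon_1/2$ for all $i$ and $w$.

We now deduce $\varphi_i'\dm\epsilon_i$ for each $i$ in turn. An axiom or premise takes two lines. An inference by (P) takes one line, by the choice of the $\epsilon_i$. An inference by (G) takes three lines, as in Lemma \ref{lem:ded}. So $b=3p$ suffices.
\end{proof}

\begin{cor}[One New Connective]\label{cor:one}
Suppose $\cL$ is countable and has no metric. There is a unary connective $h$ such that, whenever $\Gamma\cup\{\varphi\}$ is a finite set of basic sentences and $\Gamma\vDash\varphi$, some deduction of $\varphi$ from $\Gamma$ uses only $h$ and the basic connectives.
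\end{cor}

\begin{proof}
Fix a deduction for each of the countably many such entailments. Together they use countably many connectives. Truncated sums, halving and dyadic constants are basic. Hence Fact \ref{fact:kol}, after rescaling, expresses all these connectives through the basic ones and countably many unary connectives $h_0,h_1,\dots$. Put $h(0)=0$ and
\[
h\bigl(2^{-2i-1}(1+a)\bigr)=2^{-i}h_i(a)\qquad(i<\omega,\ 0\leq a\leq1),
\]
and extend $h$ continuously to $[0,1]$. Each $h_i$ is then composed of $h$ and basic connectives. Replacing connectives by expressions for the same functions turns deductions into deductions.
\end{proof}

Infinite sets of premises can be handled exactly too, if we may choose their axiomatization. The following is an analogue of the theorems of Kleene \cite{Kle} and of Craig and Vaught \cite{CV}, and the proof uses a satisfaction predicate. No recursiveness hypothesis is needed here.

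\begin{cor}[Arbitrary Theories]\label{cor:theories}
Let $\cL$ be finite, and let $T$ be any set of $\cL$-sentences. There is a sentence $\gamma_T$, in a finite signature without a metric which contains the symbols of $\cL$, such that for every $\cL$-sentence $\varphi$,
\[
T\vDash\varphi\quad\text{if and only if}\quad\gamma_T\vdash\varphi .
\]
\end{cor}

\begin{proof}
After adding the closures of the metric axioms to $T$, we may treat the metric as an ordinary symbol. By Fact \ref{fact:dense} we may assume that $T$ consists of basic sentences. We may also assume that a quantifier in the scope of exactly $l$ others binds the variable $v_l$. Enumerate the $\cL$-terms as $\tau_0,\tau_1,\dots$ and the basic $\cL$-formulae as $\theta_0,\theta_1,\dots$.

For any $A\subseteq\omega^p$ there is a connective $u_A$ which is positive at $(2^{-i_1},\dots,2^{-i_p})$ if and only if $\bi\in A$, because these points form a discrete set. So the closure of the single formula $u_A(\|t_1\|,\dots,\|t_p\|)\wedge\rho$ asserts that $\rho$ vanishes whenever the lengths of $t_1,\dots,t_p$ form a tuple in $A$.

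Add a sort with symbols $\nil$, $\app$ and $\|\cdot\|$, the relation $e$, a function $\val(t,s)$ and a relation $\Sat(t,s)$. Let $\gamma_T$ be the maximum of finitely many sentences expressing (S1), (S2), (E1), the instances of (E2) which make $\approx$ a congruence for $\cL$, and the following clauses.
\begin{itemize}
\item $\val(t,s\app x)\approx x$ if $\tau_{\lh(t)}=v_{\lh(s)}$.
\item $\val(t,s\app x)\approx\val(t,s)$ if $\tau_{\lh(t)}=v_j$ with $j<\lh(s)$.
\item $\val(t,s)\approx f(\val(t_1,s),\dots)$ if $\tau_{\lh(t)}=f(\tau_{\lh(t_1)},\dots)$.
\item $\Sat(t,s)=P(\val(t_1,s),\dots)$ if $\theta_{\lh(t)}=P(\tau_{\lh(t_1)},\dots)$.
\item $\Sat(t,s)=u(\Sat(t_1,s),\dots)$ if $\theta_{\lh(t)}=u(\theta_{\lh(t_1)},\dots)$, for each of the four basic connectives $u$.
\item $\Sat(t,s)=\sup_x\Sat(t_1,s\app x)$ if $\theta_{\lh(t)}=\sup_{v_{\lh(s)}}\theta_{\lh(t_1)}$.
\item $\Sat(t,\nil)=0$ if $\theta_{\lh(t)}\in T$.
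\end{itemize}
Every model of $T$ expands to a model of $\gamma_T$. Use the true finite sequences, and let $\val$ and $\Sat$ evaluate under the assignment given by $s$, padded with a fixed element.

Conversely, in a model of $\gamma_T$ every natural number is a length. Suppose $\theta_{\lh(t)}$ occurs in a member of $T$ in the scope of $l$ quantifiers. By induction on terms and formulae, $\Sat(t,\nil\app a_0\app\cdots\app a_{l-1})$ is its value at $\bar a$. The last clause then shows that $T$ holds. So $T$ and $\gamma_T$ have the same consequences in $\cL$.

These consequences do not change if we read $\gamma_T$ as a one-sorted sentence. A one-sorted model can serve as both sorts. A two-sorted model gives a one-sorted model on the product of its domains, each symbol consulting only the appropriate coordinates. Now apply Theorem \ref{thm:main} to $\gamma_T$, with a fresh copy of the auxiliary symbols.
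\end{proof}

\section{Sharpness}

We noted in the introduction that finite proofs cannot capture all entailments from infinite sets, and that no recursively enumerable calculus proves all valid basic sentences. It remains to ask whether further schemata could replace the sequences.

\begin{defn}
The \emph{pure calculus} has one sort, the schema (Q), and the rules (P) and (G), with all connectives. A $k$-\emph{variable schema} is a valid formula $\sigma$, in a relational signature without a metric, in which at most $k$ variables occur. Its \emph{instances} are obtained by substituting formulae for its relation symbols and terms for its free variables, renaming variables to avoid clashes. The substituted formulae may have any number of bound variables and of additional free variables, which act as parameters.
\end{defn}

Thus the value of an instance in a structure is a value of $\sigma$ in a structure with the same domain, whose relations are definable with parameters.

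\begin{thm}\label{thm:monk}
For every $k\geq1$ there is a valid basic sentence, in one binary relation symbol, which is unprovable in the pure calculus even when all instances of all $k$-variable schemata are added as axioms. In particular, no finite set of valid schemata makes the pure calculus exactly complete.
\end{thm}

\begin{proof}
Put $q=k+2$, and let $\rho=\rho_1\wedge\rho_2\wedge\rho_3$, where
\begin{align*}
\rho_1&=\inf\nolimits_x\sup\nolimits_y\bigl(R(x,y)\dm\tfrac12\bigr),\\
\rho_2&=\inf\nolimits_{x,y,z}\bigl((\tfrac12\dm R(x,y))\vee(\tfrac12\dm R(y,z))\vee(R(x,z)\dm\tfrac12)\bigr),\\
\rho_3&=\inf\nolimits_{x_1,\dots,x_q}\bigvee_{i<j}\bigl((\tfrac12\dm R(x_i,x_j))\vee|R(x_i,x_j)-R(x_1,x_2)|\bigr).
\end{align*}
If $\rho_1$ and $\rho_2$ are positive in a real-valued structure, then the relation $R>\frac12$ is serial and transitive. So there are $a_0,a_1,\dots$ with $R(a_i,a_j)>\frac12$ for all $i<j$. Ramsey's theorem, applied to finer and finer partitions of $[0,1]$, gives $\rho_3=0$. Hence $\rho$ is valid. It suffices to find a hyperreal structure in which $\rho$ is positive and all the instances have value $0$.

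\smallskip
\emph{The structure.} Fix an infinite $N\in\sN$. A \emph{graph} is a linearly ordered set whose two-element subsets are coloured by $\{1,\dots,N\}$. It is \emph{good} if it has no monochromatic $q$-element subset. The \emph{type} of a finite tuple records the equalities, the order and the colours among its entries.

There is a non-empty good graph $A$ which realizes every good one-point extension of each finite subgraph. To see this, let $\lambda$ be the external cardinality of the set of colours, which is infinite. Suppose a good graph of cardinality at most $\lambda$ has been built, and $X\cup\{z\}$ is a good extension of a finite subgraph $X$. Insert $z$ in the order, and join it to the points outside $X$ by pairwise distinct colours not used in $X\cup\{z\}$. Since $q\geq3$, the result is good. After $\omega$ rounds of at most $\lambda$ such steps we obtain $A$.

Let $R(a,b)=\frac34+\frac{c}{4N}$ if $a<b$ and $\{a,b\}$ has colour $c$, and let $R(a,b)=0$ if $a\geq b$. By induction on formulae, all suprema are attained, and the value of each formula at $\bar a$ is an internal function of the type of $\bar a$. For the quantifier step, the types of the tuples $(\bar a,b)$ with $b\in A$ are exactly the good types extending that of $\bar a$. They form a hyperfinite set, on which an internal function has a maximum, and this maximum depends internally on the type of $\bar a$. So $A$ is a hyperreal structure. In it $\rho_1,\rho_2\geq\frac14$ and $\rho_3\geq\frac1{4N}$, whence $\rho>0$.

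\smallskip
\emph{The schemata.} Consider an instance of a $k$-variable schema $\sigma$, with parameters $\bar b$ from $A$. Let $X$ be the finite subgraph of their values. Each relation substituted into $\sigma$ is an internal function $G_i$ of the type of its arguments over $\bar b$. We claim that there is an \emph{internal} graph $B$, containing a copy of $X$, such that:
\begin{itemize}
\item[(i)] $X\cup Y$ is good whenever $Y\subseteq B$ and $|Y|\leq k$;
\item[(ii)] if $Y\subseteq B$ and $|Y|<k$, then every good one-point extension of $X\cup Y$ is realized in $B$.
\end{itemize}
By transfer, it is enough to prove this for a standard number of colours and a finite good graph $X$ which omits some colour $c_0$. Starting from $X$, realize the extensions in (ii) one at a time. Join each new point $z$ by colour $c_0$ to all earlier points outside the relevant $X\cup Y$. Suppose this step created a monochromatic $q$-set with at most $k$ points outside $X$. That set contains $z$ and is not contained in $X\cup Y\cup\{z\}$, so its colour is $c_0$. But it has at least $q-k=2$ points in $X$, which is impossible. So (i) is preserved, and the claim follows.

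Interpret the relation symbols of $\sigma$ on $B$ by the functions $G_i$, using the value $0$ on tuples whose type over $\bar b$ is not good. This structure is internal, so $\sigma$ has value $0$ in it under all assignments, by transfer.

Both $A$ and $B$ satisfy (i) and (ii). Hence $(k-1)$-tuples from $A$ and $B$ with the same type over $\bar b$ have the same types of one-point extensions. By induction on the subformulae of $\sigma$, it follows that $k$-tuples with the same type over $\bar b$ give each subformula the same value in the two structures. By (ii), the type over $\bar b$ of every $k$-tuple from $A$ is realized in $B$. Therefore the instance has value $0$ in $A$.
\end{proof}

\end{document}
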